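\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcU}{\mathcal U}
\newcommand{\bm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title{The strength of direct sums}
\author{Claude}
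\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. The strength, or Schmidt rank, $\str(f)$ of a form $f$ over $k$ is the least number of products of two forms of positive degree whose sum is $f$. Given forms $f_1,\dots,f_s$ of the same degree, add up $m_i$ copies of each $f_i$, all written in disjoint variables. The strength of the result is a monotone subadditive function of $(m_1,\dots,m_s)$.

We prove that asymptotically there is no other constraint. Up to scaling and an arbitrarily small error, every monotone subadditive function on a finite box arises in this way, over every field and in every sufficiently large degree.

In particular, for all $m$ and $\ep>0$ there is a form $f$ such that the sum of $m$ disjoint copies of $f$ has strength at most $(1+\ep)\str(f)$. So strength satisfies no direct sum theorem, even up to a constant factor.
\end{abstract}

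\maketitle

\section{Introduction}

Let $k$ be a field and let $f$ be a form (a homogeneous polynomial) of degree $d\ge2$ over $k$. The \emph{strength} $\str(f)$ is the least $r$ for which
\[
f=a_1b_1+\dots+a_rb_r
\]
with forms $a_i,b_i$ of positive degree over $k$. It is also known as the Schmidt rank or the $h$-invariant \cite{schmidt,AH}. For forms $f,g$ of the same degree we write $f\oplus g$ for their sum in disjoint sets of variables, and $f^{\oplus m}$ for the sum of $m$ disjoint copies of $f$. Clearly
\[
\max(\str(f),\str(g))\le \str(f\oplus g)\le\str(f)+\str(g).
\]
The direct sum problem asks how far the strength can fall below the upper bound. One measure of this is
\[
C(d,k)=\sup\Big\{\frac{m\,\str(f)}{\str(f^{\oplus m})}\ :\ m\ge1,\ f\ne0,\ \deg f=d\Big\}.
\]

Over $\mC$ some loss occurs in every degree. The form $x^d+y^d$ is reducible, so $C(d,\mC)\ge2$. For $d=2$ nothing worse happens, since a quadratic form of rank $\rho$ has strength $\lceil\rho/2\rceil$. For general $d$ one can use the codimension $c(f)$ of the locus where all partial derivatives of $f$ vanish. This number is additive under $\oplus$, and
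\[
c(f)/2\le\str(f)\le(d-1)c(f)
\]
by Kazhdan, Lampert and Polishchuk \cite{KLP}. Therefore
\begin{equation}\label{known}
2\le C(d,\mC)\le2(d-1).
\end{equation}
As far as we know, neither bound has been improved by more than a constant factor. Following work of Lampert and Moshkovitz \cite{LM}, Chen and Zhao \cite{CZ} proved that $\str(\det_p)=p$ for primes $p$, while $c(\det_p)=4$. So the argument above cannot give a bound independent of $d$. Their theorem does not say whether such a bound holds.

The same problem has been studied for most notions of rank of tensors. Border rank and tensor rank are not additive, by Sch\"onhage \cite{schonhage} and Shitov \cite{shitov}. Geometric rank is additive \cite{KMZ}. Gowers \cite{gowers} proved that slice rank is additive, and raised the question for partition rank, which is the multilinear counterpart of strength.

In this paper we show that $C(d,k)$ tends to infinity with $d$ for every field $k$. This is a special case of a description of all asymptotic inequalities between the strengths of direct sums, for which we need two definitions.

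\begin{definition}[Profile]
Let $\bff=(f_1,\dots,f_s)$ be forms of the same degree. For $\bm=(m_1,\dots,m_s)\in\mN^s$, where $0\in\mN$, put
\[
\bff^{\oplus\bm}=f_1^{\oplus m_1}\oplus\dots\oplus f_s^{\oplus m_s}.
\]
The \emph{profile} of $\bff$ is the function $\bm\mapsto\str(\bff^{\oplus\bm})$.
\end{definition}

\begin{definition}[Admissible functions]
Let $B=\{0,\dots,M\}^s$ with $M,s\ge1$, ordered coordinatewise. A function $\phi:B\to\mR_{\ge0}$ is \emph{admissible} if $\phi(0)=0$ and
\[
\phi(\bm)\le\phi(\bb_1)+\dots+\phi(\bb_l)
\]
whenever $\bm,\bb_1,\dots,\bb_l\in B$ and $\bm\le\bb_1+\dots+\bb_l$. Equivalently, $\phi$ vanishes at $0$ and is monotone and subadditive.
\end{definition}

The restriction of any profile to $B$ is admissible, and so is any limit of rescaled profiles. Our main theorem is the converse.

\begin{theorem}\label{Main}
Let $\phi:B\to\mR_{\ge0}$ be admissible and let $\ep>0$. There are integers $\Lambda,d_0\ge1$ with the following property. For every field $k$ and every $d\ge d_0$ there are forms $f_1,\dots,f_s$ of degree $d$ over $k$ such that
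\[
\Big|\frac{\str(\bff^{\oplus\bm})}{\Lambda}-\phi(\bm)\Big|\le\ep
\qquad\text{for all }\bm\in B.
\]
The same estimate holds when strength is computed over the algebraic closure $\bar k$.
\end{theorem}

\begin{corollary}\label{mass}
Let $m\ge2$ and $\ep>0$. Over every field, and in every sufficiently large degree, there is a nonzero form $f$ with
\[
\str(f^{\oplus m})\le(1+\ep)\str(f).
\]
In particular $C(d,k)\to\infty$ as $d\to\infty$, uniformly in $k$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Main} with $s=1$, $M=m$ and $\phi(1)=\dots=\phi(m)=1$. Choose the error $\ep'<1$ so that $(1+\ep')/(1-\ep')\le1+\ep$.
\end{proof}

\begin{corollary}
Let $k$ be a field. There is no function $\rho$ on forms over $k$ which is additive under $\oplus$ and satisfies $c_1\str(f)\le\rho(f)\le c_2\str(f)$ in all degrees $d\ge2$, with constants $c_1,c_2>0$.
\end{corollary}

\begin{proof}
Such a function would give $C(d,k)\le c_2/c_1$ for all $d$.
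\end{proof}

If the summands are allowed to be different, the error term can be made logarithmic.

\begin{theorem}\label{explicit}
Let $s,K\ge2$. Over every field, and in every sufficiently large degree, there are forms $f_1,\dots,f_s$ with $\str(f_i)=K$ for all $i$ and
\[
\str(f_1\oplus\dots\oplus f_s)\le K+s^2+4s\lceil\log_2K\rceil.
\]
\end{theorem}

\begin{remark}
By \eqref{known}, the degree in Corollary \ref{mass} has to grow at least linearly with $m$ over $\mC$. The degrees in our construction are much larger. The corollary is an analogue for forms of Uhlig's mass production theorem for Boolean circuits \cite{uhlig}.
\end{remark}

\begin{question}
$a)$ Does $C(d,\mC)$ grow linearly in $d$?

$b)$ Does partition rank satisfy a direct sum theorem up to an absolute constant factor? Our decompositions are not multilinear (see Remark \ref{notmultilinear}), so they give no information about this.
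\end{question}

\begin{remark}
The proof starts from the identity
\[
\sum_\om a_\om b_\om+\sum_\om a'_\om b'_\om
=\sum_\om(a_\om+a'_\om)(b_\om+b'_\om)-\sum_\om a'_\om b_\om-\sum_\om a_\om b'_\om,
\]
which is aggregation in the sense of Pan \cite{pan}. We arrange that each of the last two sums collapses to a single product modulo a few determinants. This uses the classical link between two generic determinantal varieties of codimension two. We choose the degrees so that the same collapse is not available for $\sum a_\om b_\om$ itself.

The lower bound uses a Chern class computation, Lemma \ref{independent}. That lemma is related to the lower bounds for the determinant in \cite{LM,CZ}, and intersection theory was applied to strength earlier in \cite{GGIL}. The device of treating forms of high strength as independent variables comes from \cite{AH,ESS}. It was used to construct counterexamples about strength in \cite{BBOV}.
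\end{remark}

\section{Proof of Theorem \ref{Main}}

We write $[n]=\{1,\dots,n\}$. Most of the proof takes place in polynomial rings whose variables have positive integer \emph{weights}. The strength of a weighted homogeneous polynomial is defined as before, with factors that are weighted homogeneous of positive degree. Passing from $k$ to $\bar k$ cannot increase strength. So we prove upper bounds over $k$ and lower bounds over $\bar k$.

We begin with two lemmas over $\bar k$. The first is the standard bound in terms of the singular locus.

\begin{lemma}\label{monomials}
Let $F$ be a sum of $\mu$ products, each of at least two linear forms, and assume that all these linear forms together are linearly independent. If $F=\sum_{i=1}^rA_iB_i$, where the polynomials $A_i,B_i$ vanish at the origin, then $r\ge\mu$.
\end{lemma}

\begin{proof}
Take the linear forms as part of a system of coordinates. All partial derivatives of $F$ vanish at a point exactly when at least two factors of each product vanish there. This locus has codimension $2\mu$. It contains the common zero set of the $A_i$ and $B_i$, which is nonempty and so has codimension at most $2r$.
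\end{proof}

\begin{lemma}\label{independent}
Let $r\ge1$, and let $W_1,\dots,W_T$ be vector spaces over $\bar k$ of dimensions $N_t\ge r2^r$. Consider variable vectors $z_{t,i}\in W_t$, where $t\in[T]$ and $i\in[N_t-1]$. Let each of $g_1,\dots,g_r$ be a multilinear form in some nonempty subset of these vectors. Then $g_1,\dots,g_r$ have a common zero at which $z_{t,1},\dots,z_{t,N_t-1}$ are linearly independent for every $t$.
\end{lemma}

\begin{proof}
Let $O_t$ be the variety of ordered $N_t$-tuples of lines that span $W_t$, and let $O=\prod_tO_t$. Denote by $L_{t,i}$, $i\in[N_t]$, the tautological line bundles on $O$, and put $\xi_{t,i}=c_1(L_{t,i}^\vee)$.

The natural map from $O_t$ to the variety of complete flags in $W_t$ is a torsor under a vector bundle. Hence $O$ has the same Chow ring as a product of flag varieties (see \cite{fulton}). This ring is the quotient of $\mZ[\xi_{t,i}]$ by the elementary symmetric polynomials of positive degree in $\xi_{t,1},\dots,\xi_{t,N_t}$, for all $t$. The monomials
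\begin{equation}\label{basis}
\prod_{t,i}\xi_{t,i}^{a_{t,i}},\qquad 0\le a_{t,i}\le N_t-i,
\end{equation}
form a basis. By symmetry they still do after any renumbering of $[N_t]$.

Suppose that $g_l$ is multilinear in the vectors $z_{t,i}$ with $i\in I_{l,t}\subset[N_t-1]$. Then $g_l$ is a section of a line bundle on $O$ with first Chern class
\[
\eta_l=\sum_t\sum_{i\in I_{l,t}}\xi_{t,i}.
\]
If the $g_l$ had no common zero on $O$, the direct sum of these line bundles would have a nowhere vanishing section. Its top Chern class $\eta_1\cdots\eta_r$ would then be zero. We show that it is not.

For each $t$, the sets $I_{1,t},\dots,I_{r,t}$ divide $[N_t]$ into at most $2^r$ cells. Choose a cell $C_t$ with at least $r$ elements. Each $I_{l,t}$ either contains $C_t$ or is disjoint from it. In the first case we use $\sum_i\xi_{t,i}=0$ to replace $\sum_{i\in I_{l,t}}\xi_{t,i}$ by $-\sum_{i\notin I_{l,t}}\xi_{t,i}$. The new sum is not empty, because $N_t\notin I_{l,t}$.

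In this way each $\eta_l$ is represented by a nonzero linear form in the variables $\xi_{t,i}$ with $i\notin C_t$. So $\eta_1\cdots\eta_r$ is represented by a nonzero polynomial of degree $r$ in these variables. Renumber each $[N_t]$ so that $C_t$ comes last. Every variable that occurs now has $N_t-i\ge r$, so every monomial that occurs is of the form \eqref{basis}. Hence $\eta_1\cdots\eta_r\ne0$.
\end{proof}

\begin{definition}[Covering number]
A \emph{covering problem} consists of a finite set $J$ and a finite family $(J_e)_{e\in E}$ of nonempty subsets of $J$. For $\mu\in\mN^E$ put $|\mu|=\sum_e\mu_e$ and
\[
\tau(\mu)=\min\Big\{\sum_{j\in J}\nu_j\ :\ \nu\in\mN^J,\ \ \sum_{j\in J_e}\nu_j\ge\mu_e\text{ for all }e\in E\Big\}.
\]
\end{definition}

The main step is to realize covering numbers by weighted polynomials.

\begin{proposition}\label{weighted}
Fix a covering problem and integers $M\ge1$, $K\ge2$. For every sufficiently large $d$ there are weighted homogeneous polynomials $F=(F_e)_{e\in E}$ of degree $d$, with integer coefficients and in variables of weights between $2$ and $d$, such that over every field
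\[
K\tau(\mu)\le\str(F^{\oplus\mu})\le K\tau(\mu)+|\mu|\big(|E|+4\lceil\log_2K\rceil\big)
\]
for all $\mu\in\{0,\dots,M\}^E$. Moreover $\str(F_e)=K$ for every $e$.
\end{proposition}

\begin{proof}
Put
\[
r_0=KM|E|,\qquad n=r_02^{r_0},\qquad T=2\lceil\log_2K\rceil.
\]

\smallskip
\noindent\emph{The matrices.}
Let $X_1,\dots,X_T$ be $n\times(n+1)$ matrices of independent variables, and denote the collection of all their entries by $x$. Let $X'_t$ consist of the first $n-1$ columns of $X_t$. Denote by $\Delta_{t,i}$ the minor of $X'_t$ obtained by deleting row $i$, and by $D_{t,l}$ the minor of $X_t$ obtained by deleting column $l$. Let $H$ be the ideal generated by the $2T$ polynomials $D_{t,n}$ and $D_{t,n+1}$, $t\in[T]$.

Choose distinct subsets $S_1,\dots,S_K$ of $[T]$, each of size $T/2$. For $\om\in[K]$ define
\[
\mcP_\om=\Big\{\prod_{t\in S_\om}\Delta_{t,i_t}\ :\ i_t\in[n]\Big\},\qquad
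\mcQ_\om=\Big\{\prod_{t\notin S_\om}D_{t,l_t}\ :\ l_t\in[n+1]\Big\}.
\]

\begin{lemma}\label{link}
If $\om\ne\om'$, $p\in\mcP_\om$ and $q\in\mcQ_{\om'}$, then $pq\in H$.
\end{lemma}

\begin{proof}
There is a $t\in S_\om\setminus S_{\om'}$, so it is enough to show that $\Delta_{t,i}D_{t,l}\in H$ for all $i$ and $l$. For $l\ge n$ this is clear.

The vector $((-1)^lD_{t,l})_{l\le n+1}$ lies in the kernel of $X_t$, and its last two coordinates lie in $H$. So modulo $H$ the vector $((-1)^lD_{t,l})_{l\le n-1}$ lies in the kernel of $X'_t$. In particular it is killed by the square matrix obtained from $X'_t$ by deleting row $i$. Multiplying by the adjugate of this matrix gives the claim.
\end{proof}

\smallskip
\noindent\emph{The grading.}
We first work with degrees in a free abelian group $\Gamma$. Its basis consists of the following elements.
\begin{enumerate}
\item One element for each row and one for each column of each $X_t$. These span a subgroup $\Gamma_0$.
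\item Two elements $\gamma$ and $\delta$.
\item Elements $\alpha_{\om,j}$ for $\om\in[K]$, $j\in J$, and elements $\sigma_{\om,j,e}$ for $\om\in[K]$, $e\in E$, $j\in J_e$. We call these \emph{labels}, and say that $\alpha_{\om,j}$ and $\sigma_{\om,j,e}$ \emph{belong} to the pair $(\om,j)$.
\end{enumerate}
The degree of an entry of $X_t$ is the sum of the elements attached to its row and its column. All minors are then homogeneous.

Fix an injective homomorphism $\lambda:\Gamma\to\mR$ such that
\[
\lambda(\sigma_{\om,j,e})\in(1,2),\quad \lambda(\alpha_{\om,j})\in(3,4),\quad \lambda(\gamma)\in(5,6),\quad\lambda(\delta)\in(9,10),
\]
and such that its values on the basis of $\Gamma_0$ are positive with sum less than $1$. Then $\lambda(\deg g)<1$ for each generator $g$ of $H$ and for each $g$ in $\mcP_\om$ or $\mcQ_\om$.

\smallskip
\noindent\emph{The polynomials.}
Fix $e\in E$ and $\om\in[K]$. The \emph{cuts} of $(e,\om)$ are the following elements of $\Gamma$, of three kinds:
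\begin{align*}
&\sigma_{\om,j,e'} &&(e'\ne e,\ j\in J_e\cap J_{e'}),\\
&\alpha_{\om,j} &&(j\in J_e),\\
&\gamma+\sigma_{\om,j,e} &&(j\in J_e).
\end{align*}
They have the following property.
\begin{itemize}
\item[$(\ast)$] Each cut involves exactly one label, different cuts involve different labels, and all these labels belong to pairs $(\om,j)$ with $j\in J_e$.
\end{itemize}
List the cuts in increasing order of $\lambda$ as $\theta_1,\dots,\theta_{b-1}$, and put $\theta_0=0$ and $\theta_b=\delta$. The three kinds appear in the order displayed, and the second and third kinds are present because $J_e\neq\emptyset$.

To the $i$-th \emph{gap} $(\theta_{i-1},\theta_i)$ we attach a homogeneous polynomial of degree $\theta_i-\theta_{i-1}$, as follows.
\begin{itemize}
\item To the last gap we attach $U_{e,\om}=\sum_{p\in\mcP_\om}u_p\,p$.
\item To the gap between the last cut of the second kind and the first cut of the third kind we attach $V_{e,\om}=\sum_{q\in\mcQ_\om}v_q\,q$.
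\item To every other gap we attach a single variable $y$.
\end{itemize}
Here $u_p$, $v_q$ and $y$ are new variables, used only for this gap of this pair $(e,\om)$. We call them the \emph{private variables} of the gap. Their degrees are determined by the homogeneity requirement. In particular a private variable of the $i$-th gap has degree $\theta_i-\theta_{i-1}$ modulo $\Gamma_0$. The two special gaps have $\lambda$-length greater than $1$, so $\lambda$ is positive on the degree of every variable.

For $i<i'$ let $[\theta_i,\theta_{i'}]_{e,\om}$ be the product of the polynomials attached to the gaps between $\theta_i$ and $\theta_{i'}$. It has degree $\theta_{i'}-\theta_i$. We define
\[
F_e=\sum_{\om=1}^K\,[0,\delta]_{e,\om}.
\]
In a direct sum $F^{\oplus\mu}$, each summand has its own copy of $x$ and of the private variables, and a copy of a variable has the same degree as the original.

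\smallskip
\noindent\emph{The weights.}
Let $\Xi\subset\Gamma$ be the set of degrees $\theta$ of monomials such that $\lambda(\theta)\le2\lambda(\delta)$. This set is finite, and it does not depend on how many copies of the variables we use.

Given $d$, put $\kappa=d/\lambda(\delta)$. Define $w:\Gamma\to\mZ$ by rounding $\kappa\lambda$ to a nearest integer on each basis element. Then $w(\delta)=d$, and $w/\kappa\to\lambda$ as $d\to\infty$. So for all sufficiently large $d$ the following hold.
\begin{itemize}
\item For the degree $\theta$ of any variable, $2\le w(\theta)<d$ and $w(\theta)\ge\kappa\lambda(\theta)/2$.
\item For each generator $g$ of $H$, $w(\deg g)<d$.
\item The map $w$ is injective on $\Xi$.
\end{itemize}
We give a variable of degree $\theta$ the weight $w(\theta)$. Then $F_e$ is weighted homogeneous of degree $d$. A monomial of weight at most $d$ has its degree in $\Xi$. Hence
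\begin{itemize}
\item[$(\ast\ast)$] every weighted homogeneous polynomial of degree at most $d$ is $\Gamma$-homogeneous, and if its weighted degree is $d$ then its $\Gamma$-degree is $\delta$.
\end{itemize}

\begin{lemma}\label{upper}
For every $\mu\in\mN^E$ we have $\str(F^{\oplus\mu})\le K\tau(\mu)+|\mu|(|E|+2T)$.
\end{lemma}

\begin{proof}
Let $\nu$ attain the minimum in the definition of $\tau(\mu)$. Take $\nu_j$ boxes marked $j$, for each $j\in J$. For each $e$ we can put the $\mu_e$ copies of $F_e$ into different boxes with marks in $J_e$. A box marked $j$ then contains one copy of $F_e$ for each $e$ in some set $I\subset E$, and $j\in J_e$ for all $e\in I$. There are $\tau(\mu)$ boxes, so it suffices to prove that
\begin{equation}\label{box}
\str\Big(\bigoplus_{e\in I}F_e\Big)\le K+|I|(|I|-1)+2T|I|.
\end{equation}

Write $H_e$ for the copy of $H$ in the variables of the summand $F_e$. Put
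\[
a_{e,\om}=[0,\alpha_{\om,j}]_{e,\om},\qquad b_{e,\om}=[\alpha_{\om,j},\delta]_{e,\om}.
\]
Their degrees do not depend on $e$. With all indices $e,e'$ running over $I$, we have
\begin{equation}\label{aggregate}
\bigoplus_{e\in I}F_e=\sum_{\om=1}^K\Big(\sum_ea_{e,\om}\Big)\Big(\sum_eb_{e,\om}\Big)-\sum_{e\ne e'}\ \sum_{\om=1}^Ka_{e',\om}b_{e,\om}.
\end{equation}

Fix $e\ne e'$ in $I$. Then $\sigma_{\om,j,e}$ is a cut of $(e',\om)$, and $\gamma+\sigma_{\om,j,e}$ is a cut of $(e,\om)$. So $a_{e',\om}b_{e,\om}=Y_\om Z_\om$, where
\begin{align*}
Y_\om&=[0,\sigma_{\om,j,e}]_{e',\om}\cdot[\gamma+\sigma_{\om,j,e},\delta]_{e,\om},\\
Z_\om&=[\sigma_{\om,j,e},\alpha_{\om,j}]_{e',\om}\cdot[\alpha_{\om,j},\gamma+\sigma_{\om,j,e}]_{e,\om}.
\end{align*}
For every $\om$ the degree of $Y_\om$ is $\delta-\gamma$ and the degree of $Z_\om$ is $\gamma$. Thus $\sum_\om Y_\om$ and $\sum_\om Z_\om$ are homogeneous.

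Moreover $Y_\om$ is divisible by $U_{e,\om}$, and $Z_{\om'}$ is divisible by $V_{e,\om'}$. By Lemma \ref{link}, $Y_\om Z_{\om'}\in H_e$ for $\om\ne\om'$. Therefore
\begin{equation}\label{collapse}
\sum_\om a_{e',\om}b_{e,\om}\equiv\Big(\sum_\om Y_\om\Big)\Big(\sum_\om Z_\om\Big)\pmod{H_e}.
\end{equation}

By \eqref{aggregate} and \eqref{collapse}, the polynomial $\bigoplus_{e\in I}F_e$ is a sum of $K+|I|(|I|-1)$ products and a homogeneous element of the ideal $\sum_{e\in I}H_e$. This ideal has $2T|I|$ homogeneous generators, all of positive degree less than $d$. This proves \eqref{box}.
\end{proof}

\begin{lemma}\label{lower}
For every $\mu\in\{0,\dots,M\}^E$ we have $\str(F^{\oplus\mu})\ge K\tau(\mu)$ over $\bar k$.
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{decomposition}
F^{\oplus\mu}=\sum_{l=1}^rA_lB_l
\end{equation}
with nonzero weighted homogeneous $A_l,B_l$ of positive degrees adding up to $d$. Since $K\tau(\mu)\le K|\mu|\le r_0$, we may assume that $r\le r_0$. By $(\ast\ast)$, the $A_l$ and $B_l$ are $\Gamma$-homogeneous and $\deg A_l+\deg B_l=\delta$.

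Call the $l$-th term \emph{labelled} if some label has a nonzero coefficient in $\deg A_l$. The same label then has a nonzero coefficient in $\deg B_l$. For each labelled term choose one such label, and charge the term to the pair $(\om,j)$ to which this label belongs. Let $\nu_{\om,j}$ be the number of terms charged to $(\om,j)$. We claim that
\begin{equation}\label{claim}
\sum_{j\in J_e}\nu_{\om,j}\ge\mu_e\qquad\text{for all }e\in E,\ \om\in[K].
\end{equation}
This implies $\sum_j\nu_{\om,j}\ge\tau(\mu)$ for each $\om$, and hence $r\ge K\tau(\mu)$.

To prove \eqref{claim}, fix $\om$ and $e$ with $\mu_e>0$. In \eqref{decomposition} set all private variables equal to zero, except for those of the pair $(e,\om)$ in the $\mu_e$ copies of $F_e$. Also identify all copies of $x$ with one another. This substitution preserves $\Gamma$-degrees. The left hand side becomes a sum $G$ of $\mu_e$ copies of $[0,\delta]_{e,\om}$, which share the variables $x$ but have disjoint private variables. On the right hand side we discard the terms that become zero, and keep the notation $A_l,B_l$ for the others.

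By $(\ast)$, the labels in the degrees of the remaining variables all belong to pairs $(\om,j)$ with $j\in J_e$. So every remaining labelled term is charged to such a pair, and there are at most $\sum_{j\in J_e}\nu_{\om,j}$ of these terms. In a labelled term, every monomial of $A_l$ and every monomial of $B_l$ contains a private variable.

Now consider a remaining term that is not labelled, and take a monomial of $A_l$. Let $n_i$ be the number of its factors, counted with multiplicity and over all copies, that are private variables of the $i$-th gap. By $(\ast)$, the label of the cut $\theta_i$ has coefficient $n_i-n_{i+1}$ in $\deg A_l$. The coefficient of $\delta$ is $n_b$. As the term is not labelled, all the $n_i$ are equal to the coefficient of $\delta$ in $\deg A_l$.

The same holds for $B_l$, and the two coefficients of $\delta$ add up to $1$. After exchanging $A_l$ and $B_l$ if necessary, we find that $A_l$ is a polynomial in $x$ alone, and that each monomial of $B_l$ contains exactly one private variable from each gap. Take such a monomial. Let $u_p$ and $v_q$ be its private variables from the two special gaps, and let $x^\beta$ be its part in $x$. Its degree is $\delta-\deg(pq)+\deg x^\beta$, so
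\[
\deg A_l+\deg x^\beta=\deg(pq).
\]
The polynomial $pq$ is multilinear in the following vectors, and involves no other variables:
\begin{itemize}
\item the $n-1$ columns of $X'_t$, which lie in $\bar k^{\,n}$, for $t\in S_\om$;
\item the $n$ rows of $X_t$, which lie in $\bar k^{\,n+1}$, for $t\notin S_\om$.
\end{itemize}
The group $\Gamma_0$ records the degree in every row and every column. It follows that $A_l$ is a multilinear form in a subset of these vectors. The subset is nonempty, because $A_l$ has positive degree.

There are at most $r_0$ such forms $A_l$, and $n=r_02^{r_0}$. By Lemma \ref{independent} we can choose a value of $x$ at which all of them vanish, while $X'_t$ has rank $n-1$ for $t\in S_\om$ and $X_t$ has rank $n$ for $t\notin S_\om$. Substitute this value of $x$. The terms that are not labelled disappear.

At this value some element of $\mcP_\om$ and some element of $\mcQ_\om$ are nonzero. So in each copy, $U_{e,\om}$ and $V_{e,\om}$ become nonzero linear forms in the private variables of their gaps. Thus $G$ becomes a sum of $\mu_e$ products of linearly independent linear forms, as in Lemma \ref{monomials}. It is also a sum of at most $\sum_{j\in J_e}\nu_{\om,j}$ products of polynomials that vanish at the origin. Lemma \ref{monomials} now gives \eqref{claim}.
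\end{proof}

The two inequalities of the proposition are Lemmas \ref{upper} and \ref{lower}. Finally, $F_e$ is by definition a sum of $K$ products, and Lemma \ref{lower} applied to a single copy of $F_e$ gives $\str(F_e)\ge K$.
\end{proof}

\begin{remark}\label{notmultilinear}
For $\om\ne\om'$ the product $Y_\om Z_{\om'}$ contains two minors of the same matrix $X_t$. So the decomposition \eqref{collapse} is not multilinear in the columns of $X_t$, although each $[0,\delta]_{e,\om}$ is.
\end{remark}

\medskip
\noindent\emph{Proof of Theorem \ref{Main}.}
It remains to remove the weights and to approximate an admissible function by a covering number.

For the first step we use a theorem of Ananyan and Hochster. The \emph{collective strength} of a finite family of forms is the least strength of a nontrivial linear combination of members of the same degree. Here $0$ has strength $0$ and a nonzero linear form has infinite strength. By \cite[Theorem A]{AH} (see also \cite{ESS}), for all $l$ and $d$ there is a number $R(l,d)$ with the following property: over an algebraically closed field, any $l$ forms of positive degrees at most $d$ and of collective strength at least $R(l,d)$ are a regular sequence. In particular they are algebraically independent.

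Let $G$ be a weighted homogeneous polynomial of degree $d$, in variables of weights between $2$ and $d$. For $L\ge1$, replace each variable of weight $w$ by a sum of $L$ products of $w$ variables of weight one, all these variables being new and distinct. The result is an ordinary form $G^{[L]}$ of degree $d$. This operation commutes with $\oplus$, and it does not increase strength over $k$ or over $\bar k$. The next lemma is the usual regularization argument, as in \cite{AH,BBOV}.

\begin{lemma}\label{unweight}
Suppose that $G$ has finite strength. Then $\str(G^{[L]})=\str(G)$ over $\bar k$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
Let $g=(g_1,\dots,g_l)$ be the forms substituted for the variables of $G$. By Lemma \ref{monomials} they have collective strength at least $L$. Write $G(g)=\sum_{i=1}^ra_ib_i$ with $r=\str(G^{[L]})\le\str(G)$.

We modify a finite list $\mcU$ of forms of positive degrees less than $d$, keeping all the $a_i$ and $b_i$ in the algebra $\bar k[g,\mcU]$. At the start $\mcU$ consists of the $a_i$ and $b_i$. Put $R=R(l+|\mcU|,d)$. If the family $(g,\mcU)$ has collective strength at least $R$, we stop.

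Otherwise some nontrivial homogeneous linear combination of its members is a sum of fewer than $R$ products. Provided that $L\ge R$, this combination involves a member $u$ of $\mcU$. We replace $u$ by the factors of these products. There are fewer than $2R$ of them, and they have smaller degree than $u$.

Record the numbers of members of $\mcU$ of degrees $d-1,d-2,\dots,1$. This vector decreases lexicographically at each step. It has finitely many possible initial values, and each value has finitely many possible successors. By K\"onig's lemma, the number of steps and the size of $\mcU$ are bounded in terms of $l$, $d$ and $\str(G)$ only. So for large $L$ the condition $L\ge R$ holds throughout, and the process stops.

At that point $\bar k[g,\mcU]$ is a weighted polynomial ring on $g$ and $\mcU$, and the identity $G(g)=\sum a_ib_i$ holds in it. Setting the members of $\mcU$ equal to zero shows that $\str(G)\le r$.
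\end{proof}

\begin{lemma}\label{cover}
Let $\phi:B\to\mR_{\ge0}$ be admissible and let $N\ge1$. There are a covering problem $(J_e)_{e\in E}$ and a partition $E=E_1\sqcup\dots\sqcup E_s$ with the following property. For $\bm\in B$ define $\mu(\bm)\in\mN^E$ by $\mu(\bm)_e=m_i$ for $e\in E_i$. Then
\[
N\phi(\bm)\le\tau(\mu(\bm))\le N\phi(\bm)+M+1.
\]
\end{lemma}

\begin{proof}
For each nonzero $\bb=(b_1,\dots,b_s)\in B$ take a set $\Pi_\bb$ with $\lceil N\phi(\bb)\rceil+M$ elements. Let $J$ be the disjoint union of these sets. Let $E_i$ index all subsets of $J$ that meet every $\Pi_\bb$ in exactly $b_i$ elements. These subsets are nonempty.

The case $\bm=0$ is trivial, so let $\bm\ne0$. Taking $\nu$ to be the indicator function of $\Pi_\bm$ gives the upper bound.

For the lower bound, let $\nu\in\mN^J$ satisfy the constraints for $\mu(\bm)$. Order the elements of each $\Pi_\bb$ so that $\nu$ is nondecreasing, and let $n_\bb$ be the value of $\nu$ at the $M$-th element. Then
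\[
\sum_{j\in\Pi_\bb}\nu_j\ge(|\Pi_\bb|-M+1)\,n_\bb\ge N\phi(\bb)\,n_\bb.
\]
The set consisting of the first $b_i$ elements of every $\Pi_\bb$ is $J_e$ for some $e\in E_i$. Its constraint gives $m_i\le\sum_\bb n_\bb b_i$. Thus $\bm\le\sum_\bb n_\bb\bb$. Since $\phi$ is admissible,
\[
N\phi(\bm)\le\sum_\bb N\phi(\bb)\,n_\bb\le\sum_{j\in J}\nu_j.\qedhere
\]
\end{proof}

We can now finish the proof. Choose $N$ with $(M+1)/N\le\ep/2$, and take the covering problem given by Lemma \ref{cover}. Then choose $K\ge2$ so large that
\[
M|E|\big(|E|+4\lceil\log_2K\rceil\big)\le\ep NK/2,
\]
and put $\Lambda=NK$. Let $d$ be large enough for Proposition \ref{weighted}. None of these choices depends on $k$.

Let $F=(F_e)$ be the polynomials given by the proposition. Choose $L$ so large that Lemma \ref{unweight} applies to each of the finitely many polynomials $F^{\oplus\mu}$ with $\mu\in\{0,\dots,M\}^E$. Define
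\[
f_i=\bigoplus_{e\in E_i}F_e^{[L]}.
\]
Then $\bff^{\oplus\bm}=(F^{\oplus\mu(\bm)})^{[L]}$. Over $k$ and over $\bar k$ we therefore have
\[
K\tau(\mu(\bm))\le\str(\bff^{\oplus\bm})\le K\tau(\mu(\bm))+\ep\Lambda/2.
\]
By Lemma \ref{cover} this gives
\[
\Lambda\phi(\bm)\le\str(\bff^{\oplus\bm})\le\Lambda(\phi(\bm)+\ep)\qquad\text{for all }\bm\in B.
\]
Theorem \ref{Main} is proved. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{explicit}.}
Apply Proposition \ref{weighted} with $M=1$, $E=[s]$, a one-element set $J$, and $J_e=J$ for all $e$. Here $\tau(1,\dots,1)=1$. So $\str(F_e)=K$ for each $e$, and
\[
\str(F_1\oplus\dots\oplus F_s)\le K+s\big(s+4\lceil\log_2K\rceil\big).
\]
By Lemma \ref{unweight}, the forms $f_e=F_e^{[L]}$ have the same properties when $L$ is large. \qed

\end{document}
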